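\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\si}{\sigma}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand\adm{{\operatorname{adm}}}
\newcommand\bal{{\operatorname{bal}}}
\newcommand\inv{{\operatorname{inv}}}
\newcommand\Ord{{\operatorname{Ord}}}
\newcommand\sgn{{\operatorname{sgn}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The two-sided Mallows measure]
{A short proof of the existence and uniqueness of the two-sided Mallows measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Gnedin and Olshanski proved that left and right $q$-exchangeability
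agree on the admissible permutations of $\Z$, and that the balanced
permutations carry exactly one $q$-exchangeable probability measure. We give a
short self-contained proof. The first assertion follows from a cancellation of
factors and holds for arbitrary measures on all permutations of $\Z$. Existence
follows from a lower bound on one ratio of $q$-factorials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section1}

Fix $0<q<1$. The Mallows distribution \cite{Mallows} gives a permutation $\si$
of $\{1,\dots,n\}$ the probability $q^{\inv(\si)}/c_n$, where $\inv(\si)$
counts the pairs $i<j$ with $\si(i)>\si(j)$. Inserting the largest letter into
a permutation of $n-1$ letters shows that
$c_n=(1+q+\dots+q^{n-1})\,c_{n-1}$, so that
\begin{equation}\label{cn}
c_n=\frac{\langle n\rangle_q}{(1-q)^n}, \qquad
\langle n\rangle_q:=\prod_{k=1}^n(1-q^k).
\end{equation}
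The numbers $\langle n\rangle_q$ decrease to a limit $\langle\infty\rangle_q$,
which is positive because $\sum q^k<\infty$.

Under this distribution, a swap of two neighboring letters that creates an
inversion multiplies the probability by $q$. This property, called
$q$-exchangeability, remains meaningful when there are infinitely many
inversions. It has a right version, for neighboring positions, and a left
version, for neighboring values. Gnedin and Olshanski used it to extend the
Mallows distribution to permutations of the positive integers \cite{GO10} and
then of $\Z$ \cite{GO12}. The main result of the latter paper
\cite[Theorem 3.3]{GO12} says that the two versions agree on admissible
permutations, and that they single out one probability measure $\Q$ on balanced
permutations. (The definitions are recalled below.)

The proof in \cite{GO12} builds $\Q$ from two copies of the one-sided measure
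of \cite{GO10}, interlaced by means of a random Young diagram. Its hardest step
follows all three components through the swap of the values $0$ and $1$.
Section 7 of that paper offers alternative arguments, based on an elimination
algorithm, a Markov chain estimate and approximation by finite permutations.
Later, Pitman and Tang \cite{PT} obtained the two-sided law from the one-sided
law by renewal theory, and Angel, Holroyd, Hutchcroft and Levy \cite{AHHL}
obtained it from stable matchings by a coupling argument. These two works give
new constructions; to our knowledge they do not reprove the characterization by
$q$-exchangeability.

In this note we prove the whole theorem from formula \eqref{cn} and basic
measure theory, including Kolmogorov's extension theorem. No one-sided measure,
sampling algorithm or limit theorem is needed. The proof rests on two
observations. First, a swap of neighboring values is a product of swaps of
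neighboring positions, and all but one of the resulting factors cancel in
pairs. This identifies the two versions of $q$-exchangeability before any
measure is constructed. Second, \eqref{cn} shows that the $q$-exchangeable
random order on $\Z$ breaks into finite blocks with positive probability, and
an order of this kind is visibly a balanced permutation.

Several ingredients come from earlier work, although we prove all that we use.
The random order and its role in uniqueness are from
\cite[Lemmas 3.9 and 3.10]{GO12}, and formula \eqref{recover} is from
\cite[Lemma 4.6]{GO12}. The decomposition of a Mallows permutation into blocks
was exploited by Basu and Bhatnagar \cite{BB} and by Gladkich and Peled
\cite{GP}, and it underlies \cite{PT} and \cite{AHHL}, where
$\langle\infty\rangle_q$ appears as the density of cuts. It is remarked in
\cite{AHHL} that $q$-exchangeability is the Gibbs property for the Hamiltonian
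$\inv$. From that viewpoint our first observation is natural, and the
conditioning in Lemma \ref{cuts} is the familiar conditioning of a Gibbs
measure on a tail event.

\section{Preliminaries on infinite permutations}\label{section2}

We write $\Sym$ for the group of all bijections $\si:\Z\to\Z$. It carries the
sigma-algebra generated by the functions $\si\mapsto\si(i)$, which is the Borel
sigma-algebra for pointwise convergence. All sets whose measure is taken are
assumed measurable. We view $\si$ as a word with letter $\si(j)$ in position
$j$. If $t_i$ is the transposition of $i$ and $i+1$, then $\si t_i$ arises by
swapping the letters in positions $i,i+1$, and $t_k\si$ by swapping the letters
$k,k+1$.

For $a,c\in\Z$ put
$$
R(a,c)=\#\{j>a:\si(j)\le c\},\qquad L(a,c)=\#\{j\le a:\si(j)>c\}.
$$
As in \cite{GO12}, $\si$ is {\it admissible\/} if $R(0,0)$ and $L(0,0)$ are
finite, its {\it balance\/} is then $b(\si)=R(0,0)-L(0,0)$, and it is {\it
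balanced\/} if moreover $b(\si)=0$. The corresponding subsets of $\Sym$ are
denoted $\Sym^\adm$ and $\Sym^\bal$. A measure on one of them is regarded as a
measure on $\Sym$ that vanishes on its complement.

\begin{lemma}\label{flux}
If $R(a,c)$ and $L(a,c)$ are finite for one pair $(a,c)$, then for all pairs
they are finite and
\begin{equation}\label{RL}
R(a,c)-L(a,c)=b(\si)+c-a.
\end{equation}
\end{lemma}

\begin{proof}
When $a$ grows by one, position $a+1$ either leaves the set counted by $R$ or
joins the set counted by $L$. When $c$ grows by one, position $\si^{-1}(c+1)$
either joins the first set or leaves the second. Nothing else changes.
\end{proof}

Take $a=c=m$ in \eqref{RL}. We see that $\si$ is balanced if it maps
$\Z_{\le m}$ onto itself for some $m$. Choosing $m\ne i$, we also see that
multiplication by $t_i$ on either side preserves admissibility and balance.
Next, take $a=i$ and $c=\si(i)$. For $\si\in\Sym^\bal$ this gives
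\begin{equation}\label{recover}
\si(i)=i+\#\{j>i:\si(j)<\si(i)\}-\#\{j<i:\si(j)>\si(i)\}.
\end{equation}

\section{$q$-Exchangeability and the block construction}\label{section3}

\begin{definition}
A measure $\mu$ on $\Sym$ is {\it right $q$-exchangeable\/} if for all $i\in\Z$
\begin{equation}\label{right}
\mu(At_i)=q\,\mu(A) \quad\text{whenever}\quad A\subset\{\si(i)<\si(i+1)\},
\end{equation}
and {\it left $q$-exchangeable\/} if for all $k\in\Z$
\begin{equation}\label{left}
\mu(t_kA)=q\,\mu(A) \quad\text{whenever}\quad
A\subset\{\si^{-1}(k)<\si^{-1}(k+1)\}.
\end{equation}
\end{definition}

The involution $\si\mapsto\si t_i$ exchanges the set $\{\si(i)<\si(i+1)\}$ with
its complement. Hence \eqref{right} says exactly that the image of $\mu$ under
this involution has density $q^{\sgn(\si(i+1)-\si(i))}$ with respect to $\mu$,
and likewise for \eqref{left}. So this is \cite[Definition 3.1]{GO12}. The map
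$\si\mapsto\si^{-1}$ turns each of the two conditions into the other.

\begin{theorem}\label{main}
Let $0<q<1$.

{\rm(i)} A measure on $\Sym$, in particular a measure on $\Sym^\adm$, is right
$q$-exchangeable if and only if it is left $q$-exchangeable.

{\rm(ii)} Exactly one probability measure $\Q$ on $\Sym^\bal$ has these
properties.
\end{theorem}

This is \cite[Theorem 3.3]{GO12}, except that (i) is stated there only for
$\Sym^\adm$. Since $\si\mapsto\si^{-1}$ interchanges $R(0,0)$ and $L(0,0)$, it
preserves $\Sym^\bal$, and we get at once \cite[Corollary 3.4]{GO12}:

\begin{corollary}
If $\si$ has law $\Q$, then so does $\si^{-1}$.
\end{corollary}

We prove (i) first, after which only \eqref{right} has to be considered. For
(ii) we solve the same problem for orders on $\Z$ (Lemma \ref{orders}), show
that the random order consists of finite blocks (Lemma \ref{cuts}), and return
to permutations by \eqref{recover}.

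\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
Assume \eqref{right}, and let $k$ and $A$ be as in \eqref{left}. By countable
additivity we may suppose that all words in $A$ contain the same segment
$$
k,\ v_1,\ \dots,\ v_m,\ k+1 \qquad (m\ge0)
$$
in the same positions. Move $k$ to the right past $v_1,\dots,v_m,k+1$, and then
move $k+1$ to the left past $v_m,\dots,v_1$. These $2m+1$ swaps of adjacent
positions carry $A$ onto $t_kA$. Each of them replaces the same pair $x,y$ by
$y,x$ in every word of the current set, so by \eqref{right} it multiplies the
measure of that set by $q^{\sgn(y-x)}$. Thus
$$
\mu(t_kA)=\mu(A)\cdot q\cdot\prod_{p=1}^m q^{\,\sgn(v_p-k)+\sgn(k+1-v_p)}.
$$
Each $v_p$ is less than $k$ or greater than $k+1$, so all exponents in the
product vanish. This proves \eqref{left}. For the converse, apply this
implication to the image of $\mu$ under $\si\mapsto\si^{-1}$.
\end{proof}

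For an interval $I\subseteq\Z$ let $\Ord(I)$ be the set of strict total orders
$\prec$ on $I$, with the sigma-algebra generated by the events $\{i\prec j\}$.
A permutation $\si$ of $I$ defines the order
$$
i\prec_\si j \iff \si(i)<\si(j).
$$
If $i,i+1\in I$, let $t_i$ act on $\Ord(I)$ by exchanging the labels $i$ and
$i+1$; it then sends $\prec_\si$ to $\prec_{\si t_i}$. Call a measure on
$\Ord(I)$ {\it $q$-exchangeable\/} if it satisfies \eqref{right} for all such
$i$ and all $A\subset\{i\prec i+1\}$. For finite $I$ the map
$\si\mapsto{\prec_\si}$ is a bijection, and the Mallows distribution becomes
$$
\M_I(\prec)=\frac{q^{\inv(\prec)}}{c_{\#I}},\qquad
\inv(\prec)=\#\{(i,j): i<j,\ j\prec i\}.
$$

\begin{lemma}\label{orders}
There is exactly one $q$-exchangeable probability measure $\M$ on $\Ord(\Z)$.
Its projection to $\Ord(I)$ is $\M_I$ for every finite interval $I$.
\end{lemma}

\begin{proof}
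For finite $I$, the $t_i$ generate a transitive action on $\Ord(I)$, and $t_i$
adds one inversion to any order with $i\prec i+1$. So $\M_I$ is the only
$q$-exchangeable probability measure on $\Ord(I)$. Restricting orders to a
subinterval preserves $q$-exchangeability. Therefore the $\M_I$ are consistent,
and they are the projections of any $q$-exchangeable probability measure on
$\Ord(\Z)$. Now $\Ord(\Z)$ is the projective limit of the finite sets
$\Ord(I)$, so by Kolmogorov's theorem exactly one measure $\M$ has these
projections. It satisfies \eqref{right} for cylinder sets $A$, and hence for
all $A$, because both sides are finite measures in $A$.
\end{proof}

Call $m\in\Z$ a {\it cut\/} of an order if $i\prec j$ whenever $i\le m<j$. For
$n\ge1$ let $E_n\subset\Ord(\Z)$ be the event that both $-n$ and $n$ are cuts,
and let $B$ be the event that infinitely many $E_n$ occur. Since $t_i$
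preserves $E_n$ for $n>|i|$, it preserves $B$.

\begin{lemma}\label{cuts}
$\M(B)=1$.
\end{lemma}

\begin{proof}
For $N>n$ let $E_{n,N}$ be the event that $-n$ and $n$ are cuts of the order
restricted to $(-N,N]$. An order on $(-N,N]$ with these cuts is an arbitrary
triple of orders on $(-N,-n]$, $(-n,n]$ and $(n,N]$, and its inversions are
those of the three pieces. By \eqref{cn},
\begin{equation}\label{ratio}
\M(E_{n,N})=\frac{c_{N-n}\,c_{2n}\,c_{N-n}}{c_{2N}}
=\langle N-n\rangle_q^2\;\frac{\langle 2n\rangle_q}{\langle 2N\rangle_q}
\ge\langle\infty\rangle_q^2.
\end{equation}
As $N\to\infty$ the events $E_{n,N}$ decrease to $E_n$, and as $n\to\infty$ the
events $E_n\cup E_{n+1}\cup\cdots$ decrease to $B$. Hence
$\M(B)\ge\langle\infty\rangle_q^2>0$. As $B$ is invariant under all $t_i$, the
conditional measure $\M(\,\cdot\mid B)$ is $q$-exchangeable. By Lemma
\ref{orders} it equals $\M$.
\end{proof}

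\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
The map $\si\mapsto{\prec_\si}$ from $\Sym^\bal$ to $\Ord(\Z)$ is measurable
and commutes with the $t_i$. Formula \eqref{recover} expresses each $\si(i)$ as
a measurable function of $\prec_\si$. So the map is injective, and every
measurable subset of $\Sym^\bal$ is the preimage of a measurable set of orders.
A probability measure on $\Sym^\bal$ is thus determined by its image. If it
satisfies \eqref{right}, that image is $\M$ by Lemma \ref{orders}. This proves
uniqueness.

For existence, take an order $\prec$ in $B$. Its cuts divide $\Z$ into finite
blocks. For consecutive cuts $m<m'$ and $i\in(m,m']$ set
$$
\si(i)=m+\#\{j\in(m,m']: j\preceq i\}.
$$
Then $\si$ permutes each block and induces the order $\prec$. It is balanced,
since it maps $\Z_{\le m}$ onto itself for every cut $m$. Thus
$\si\mapsto{\prec_\si}$ has an inverse defined on $B$. This inverse is
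measurable by \eqref{recover} and commutes with the $t_i$. By Lemma \ref{cuts}
it carries $\M$ to a probability measure $\Q$ on $\Sym^\bal$ that satisfies
\eqref{right}.
\end{proof}

\section{Complements}\label{section4}

Theorem \ref{main} is now proved. The same argument yields two further results
of Gnedin and Olshanski.

\subsection{All $q$-exchangeable probability measures.}

Let $s^{(n)}$ be the shift $i\mapsto i-n$, and let $\Q^{(n)}$ be the image of
$\Q$ under $\si\mapsto s^{(n)}\si$. The following is
\cite[Corollary 3.6]{GO12}.

\begin{corollary}
The $q$-exchangeable probability measures on $\Sym$ are precisely the mixtures
$\sum_{n\in\Z}p_n\Q^{(n)}$, and the weight $p_n$ is the probability that the
balance equals $n$.
\end{corollary}

\begin{proof}
Left multiplication by a shift preserves \eqref{right}, so the mixtures are
$q$-exchangeable. Conversely, let $\mu$ be a $q$-exchangeable probability
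measure. Its image in $\Ord(\Z)$ is $\M$, so ${\prec_\si}\in B$ almost surely.
Then $R(0,\si(0))$ and $L(0,\si(0))$ are finite, and $\si$ is admissible by
Lemma \ref{flux}. By \eqref{RL} we have $b(s^{(n)}\si)=b(\si)+n$, so the
permutations of balance $n$ form the set $s^{(n)}\Sym^\bal$. This set is
invariant under the $t_i$, so the restriction of $\mu$ to it satisfies
\eqref{right}. By Theorem \ref{main}, that restriction is a multiple of
$\Q^{(n)}$.
\end{proof}

\subsection{The one-sided measure.}

The analog of Theorem \ref{main} for permutations of $\{1,2,\dots\}$, proved in
\cite{GO10} and used as an input in \cite{GO12}, needs only the following
changes. Take for $E_n$ the event that $n$ is a cut, and regard $0$ as a cut of
every order. Replace \eqref{ratio} by
$c_nc_{N-n}/c_N\ge\langle\infty\rangle_q$, and replace \eqref{recover} by
$\si(i)=1+\#\{j:\si(j)<\si(i)\}$.

\end{document}
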